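\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\la}{\lambda}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Theorems of Levinson and Beurling]{Theorems of Levinson and Beurling with directional decay on Riemannian symmetric spaces of noncompact type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhowmik and Ray showed that a nonzero function on a Riemannian symmetric space $X$ of noncompact type cannot vanish on an open set if its Fourier transform has Levinson's decay in all directions. We assume the decay only near a closed set of directions. We find the exact conditions on this set under which uniqueness holds for open sets, for sets of positive measure, and for sets of Hausdorff dimension greater than $\dim X-1$.
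\end{abstract}

\maketitle

\section{Introduction}

A function on $\R$ whose Fourier transform decays exponentially is analytic, so it has few zeros. Much weaker decay still restricts the zero set. Let us call a nondecreasing function $\psi:[0,\infty)\to[0,\infty)$ \emph{admissible} if
\[
\int_1^\infty\frac{\psi(r)}{r^2}\,dr=\infty .
\]
The following result is due to Levinson \cite{Le} for intervals and to Beurling \cite{Be} in general; see \cite[Chapter VII]{Ko}.

\begin{thm}\label{classical}
Let $\psi$ be admissible and let $\mu$ be a finite complex measure on $\R$ with $\int_0^\infty e^{\psi}\,d|\mu|<\infty$. If the Fourier transform of $\mu$ vanishes on a set of positive measure, then $\mu=0$.
\end{thm}

Here the decay is required on a half-line only, the zero set need not be open, and $\psi$ need not be regular.

Now let $X=G/K$ be a Riemannian symmetric space of noncompact type and of dimension $n$. The Fourier transform $\wt f$ of a function on $X$ lives on $\Lambda=\fa_+^*\times K/M$, which carries the Plancherel measure $d\nu=|{\bf c}(\la)|^{-2}d\la\,db$. The notation is explained in Section 3. Our starting point is the following theorem of Bhowmik and Ray.

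\begin{thm}[\cite{BR}, Theorem 1.2]\label{BRthm}
Let $\psi$ be admissible and let $f\in L^1(X)$ satisfy
\begin{equation}\label{BRest}
\int_{\fa^*\times K/M}|\wt f(\la,b)|\,e^{\psi(|\la|)}\,|{\bf c}(\la)|^{-2}\,d\la\,db<\infty .
\end{equation}
If $f$ vanishes on a nonempty open set, then $f=0$.
\end{thm}

They also give pointwise and $L^p$ versions, and show that the divergence of the integral of $\psi(r)/r^2$ is necessary. They raise two questions. Is decay in some directions enough \cite[Section 1]{BR}? Can the open set be replaced by a set of positive measure \cite[Remark 4.8]{BR}?

The later results known to us assume decay in all directions. Theorems of Ingham and Chernoff were proved on $X$ by Bhowmik, Pusti and Ray \cite{BPR1,BPR2} and by Sarkar \cite{Sa}. They concern smooth quasi-analytic functions. Such a function is flat at the density points of its zero set, so the theorem of \cite{Sa} covers sets of positive measure when $\psi$ is regular. Quantitative results for regular weights are due to Jaye and Mitkovski \cite{JM} on $\R^n$ and to Bhowmik and Pradhan \cite{BP1,BP2} on compact spaces. For a general admissible $\psi$, however, $f$ need not be smooth. In that generality Debnath and Sen \cite{DS} proved Beurling's theorem on $\R^n$ and $\mathbb T^n$ for zero sets which are products of one-dimensional sets; their paper also refers to analogues for some integral transforms. Open zero sets and conditions in cones of $\R^n$ were studied by Shapiro \cite{Sh}.

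We answer both questions by necessary and sufficient conditions, in every rank. Let $\partial X$ be the visual boundary of $X$. The \emph{direction} of $(\la,kM)\in\Lambda$ is the endpoint $\xi(\la,kM)\in\partial X$ of the ray $t\mapsto k\exp(tH_\la)\cdot o$, $t\ge0$. In rank one it is just the point $kM$. For $x\in X$ and $\xi\in\partial X$ let $v(x,\xi)$ be the unit vector at $x$ which points to $\xi$. A \emph{closed hemisphere seen from $x$} is a set $\{\xi:\langle v(x,\xi),v\rangle\le0\}$ with $0\ne v\in T_xX$.

\begin{defn}
Let $\Gamma\subset\partial X$ be closed and $1\le p\le\infty$. The class $\cL_p(\Gamma)$ consists of all $f\in L^1(X)+L^2(X)$ for which there are an open set $\Omega\supset\Gamma$ and an admissible $\psi$ such that
\begin{equation}\label{decay}
\wt f(\la,b)\,e^{\psi(|\la|)}\in L^p(\Lambda_\Omega,\nu),\qquad \Lambda_\Omega=\{(\la,b)\in\Lambda:\xi(\la,b)\in\Omega\}.
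\end{equation}
\end{defn}

Nothing is assumed about the other directions. Our main result is the following.

\begin{thm}\label{main}
Let $\Gamma\subset\partial X$ be closed.
\begin{enumerate}
\item[(a)] Let $1\le p\le\infty$ and $x_0\in X$. No nonzero $f\in\cL_p(\Gamma)$ vanishes in a neighbourhood of $x_0$ if and only if every geodesic through $x_0$ has an endpoint in $\Gamma$.
\item[(b)] Let $1\le p\le2$ and let $E\subset X$ be measurable. No nonzero $f\in\cL_p(\Gamma)$ vanishes on a subset of $E$ of positive measure if and only if, for almost every $x\in E$, the set $\Gamma$ contains a closed hemisphere seen from $x$.
\item[(c)] The zero set of every nonzero continuous $f\in\cL_1(\Gamma)$ has Hausdorff dimension at most $n-1$ if and only if $\Gamma=\partial X$. The value $n-1$ is attained.
\item[(d)] Let $2<p\le\infty$. Every set of positive measure has a subset of positive measure on which some nonzero $f\in\cL_p(\partial X)$ vanishes.
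\end{enumerate}
All the counterexamples can be taken continuous and integrable. Those in (a), (b) and (c) satisfy $|\wt f(\la,b)|\le Ce^{-c|\la|}$ on $\Lambda_\Omega$.
\end{thm}

On the real line both geometric conditions say that $\Gamma$ contains one of the two ends, as in Theorem \ref{classical}. On $X$ they are different, and decay for $b$ in a set of arbitrarily small measure can be enough; see Remark \ref{final}. For decay in all directions we obtain the following consequence.

\begin{cor}\label{cor}
Let $\psi$ be admissible and let $f\in L^1(X)$ be nonzero.
\begin{enumerate}
\item[(a)] If \eqref{BRest} holds, then $f$ is continuous and its zero set has Hausdorff dimension at most $n-1$.
\item[(b)] If $|\wt f(\la,b)|\le Ce^{-\psi(|\la|)}$ on $\Lambda$ and $\liminf_{r\to\infty}\psi(r)/\log r>n/2$, then $f\ne0$ almost everywhere. This fails if the second condition is omitted.
\end{enumerate}
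\end{cor}

Section 2 contains the one-variable lemmas, and Section 3 collects the facts about $X$ that we use. The uniqueness statements are proved in Section 4 and the counterexamples are constructed in Section 5. The letters $C$ and $c$ denote positive constants which may change from line to line.

\section{Some results on the real line}

If $\psi$ is admissible, then so are $c\psi(cr)$ and $\min\{\psi(r),cr\}$. For the minimum, either it equals $\psi$ for all large $r$, or $\psi(R)\ge cR$ for arbitrarily large $R$, and then each such interval $[R,2R]$ contributes at least $c/2$ to the integral.

In this section $I=(-r,r)$ and $Q=\{x+iy:x\in I,\ 0<y<r\}$, and $\psi$ is admissible. The first lemma is a form of Beurling's quasi-analyticity theorem \cite{Be}, \cite[Chapter VII]{Ko}. We include a proof, which follows his method.

\begin{lem}\label{beurling}
Let $u\in L^\infty(I)$. Suppose that for every large $R$ there is $G_R\in H^\infty(Q)$ with
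\[
|G_R|\le Ce^{CR}\ \text{ in }Q,\qquad |u-G_R|\le Ce^{-\psi(R)}\ \text{ a.e. on }I.
\]
If $u$ vanishes on a set $E$ of positive measure, then $u=0$ a.e.
\end{lem}

\begin{proof}
Let $a\in I$ be a density point of $E$ and let $a<b<r$. As $y\downarrow0$, the harmonic measure of $E$ in $Q$ at $a+iy$ tends to $1$, and that of $\partial Q\setminus I$ is $O(y)$. Hence there is $y_0\in(0,r)$ such that
\[
|G_R(a+iy)|\le Ce^{-\psi(R)/2+CRy},\qquad 0<y\le y_0 .
\]
The function
\[
\Phi(\tau)=\int_a^bu(x)\Big(\frac{b-x}{b-a}\Big)^{-i\tau}dx
\]
is bounded and continuous for $\Im\tau\ge0$ and holomorphic for $\Im\tau>0$. Let $\tau>0$ be large. Replace $u$ by $G_R$, at the cost $Ce^{-\psi(R)}$, and move the path to the broken line through $a$, $a+iy_0$ and $b$. The kernel has modulus $e^{\tau\arg(b-z)}$. This is at most $e^{-c\tau y}$ at $a+iy$, and at most $e^{-c\tau}$ on the second segment. Taking $R=\epsilon\tau$ with a small fixed $\epsilon$, we get
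\[
|\Phi(\tau)|\le Ce^{-\psi(\epsilon\tau)/2}+Ce^{-c\tau}.
\]
Thus $\int_1^\infty\tau^{-2}\log|\Phi(\tau)|\,d\tau=-\infty$, which forces $\Phi=0$. By the uniqueness of the Mellin transform, $u=0$ a.e. on $(a,b)$. For the points to the left of $a$, use $\overline{u(-x)}$ and $\overline{G_R(-\bar z)}$.
\end{proof}

We also need a version for unbounded functions.

\begin{lem}\label{L1}
Let $u\in L^1(I)$ have decompositions $u=u_0+g_j+h_j$, $j=1,2,\dots$, such that
\begin{enumerate}
\item[i)] $u_0\in L^1(I)$ is the limit in $\mathcal D'(I)$, as $y\downarrow0$, of $F(\cdot+iy)$, where $F$ is holomorphic in $Q$;
\item[ii)] $g_j$ is holomorphic near $\overline Q$, and $|g_j|\le Ce^{CR}$ on $\overline Q$ whenever $R\ge1$ and $\psi(R)\ge j$;
\item[iii)] $\sum_je^{j/2}\|h_j\|_{L^1(I)}<\infty$.
\end{enumerate}
If $u$ vanishes on a set of positive measure, then $u=0$ a.e.
\end{lem}

\begin{proof}
Let $\mathcal P$ denote the Poisson integral in the upper half-plane, functions on $I$ being extended by zero. The harmonic function $F-\mathcal Pu_0$ tends to $0$ in $\mathcal D'(I)$ as $y\downarrow0$. Schwarz reflection applies to its convolutions in $x$ with test functions, so by Weyl's lemma its odd extension is harmonic across $I$. Let $r'<r$, and define $I'$ and $Q'$ accordingly. Then $|F|\le C+\mathcal P|u_0|$ on $Q'$, and $F$ has nontangential limit $u_0$ a.e. Put
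\[
w=|u|+|u_0|+\sum_je^{j/2}|h_j|,\qquad \mathcal H(z)=1+\frac i\pi\int_I\frac{w(t)}{z-t}\,dt .
\]
Since $\Re\mathcal H=1+\mathcal Pw$, the function $1/\mathcal H$ is bounded. Its boundary values are nonzero a.e. and have modulus at most $1/(1+w)$ on $I$. Now Lemma \ref{beurling} applies on $I'$ to $u/\mathcal H$ and $\psi/2$, with $G_R=(F+g_j)/\mathcal H$ and $j=\lfloor\psi(R)\rfloor$. It remains to let $r'\uparrow r$.
\end{proof}

If the approximating functions extend to both sides of $I$, much smaller zero sets suffice. The proof spreads smallness from one scale to the next, an idea used for Bernstein's classes in \cite{BNS}.

\begin{lem}\label{dimension}
Let $u$ be continuous on $I$. Suppose that for every $R\ge1$ there is a holomorphic function $G_R$ on the square $I+iI$ with
\[
|G_R(z)|\le Ce^{CR|\Im z|},\qquad |u-G_R|\le Ce^{-\psi(R)}\ \text{ on }I.
\]
If the zero set of $u$ has positive Hausdorff dimension, then $u=0$.
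\end{lem}

\begin{proof}
By Lemma \ref{beurling} it is enough to show that $u$ vanishes on some interval. Suppose that it does not. By Frostman's lemma \cite[Theorem 8.8]{Ma}, the zeros of $u$ in some compact interval $I_0\subset I$ carry a probability measure $\mu$ with $\mu(D(z,t))\le Ct^\sigma$ for all discs $D(z,t)$, where $\sigma>0$. Fix a compact interval $I_1\subset I$ containing $I_0$ in its interior.

\smallskip\noindent{\em Step 1.}
There is $\gamma\in(0,1)$ with the following property. Let $a\in I_1$ and $0<\ell\le\gamma$. Let $F\subset[a-\ell,a+\ell]$ be a compact set carrying a probability measure $\mu'$ with
\[
\sup_{z\in\C}\int\log^+\frac{8\ell}{|z-t|}\,d\mu'(t)\le L,\qquad L\ge1.
\]
If $|u|\le e^{-N}$ on $F$, and $R\ge1$ satisfies $\psi(R)\ge N$ and $1+R\ell\le\gamma N/L$, then
\begin{equation}\label{spread}
|u|\le e^{-\gamma N/L}\quad\text{on }[a-2\ell,a+2\ell].
\end{equation}
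Indeed, the Green potential $V$ of $\mu'$ in $D=D(a,4\ell)$ is at most $L$, and it is at least $\log(3/2)$ on $[a-2\ell,a+2\ell]$. We have $\log|G_R|\le C(1+R\ell)$ on $\overline D$ and $\log|G_R|\le C-N$ on $F$. The maximum principle in $D\setminus F$ gives $\log|G_R|+NV/L\le C(1+R\ell)$ in $D$. Since $|u|\le|G_R|+Ce^{-N}$ and $N/L\ge1/\gamma$, we get \eqref{spread} if $\gamma$ is small. When $F=[a-\ell,a+\ell]$ we can take for $L$ an absolute constant $L_0$.

\smallskip\noindent{\em Step 2.}
Put $B=L_0/\gamma$, $r_j=\inf\{t\ge1:\psi(t)\ge B^j\}$ and $R_j=2r_j$. The integral of $\psi(t)/t^2$ over $(r_j,r_{j+1})$ is at most $B^{j+1}/r_j$. Hence, for any integer $m_0$,
\begin{equation}\label{diverge}
\sum_j\epsilon_j=\infty,\qquad\text{where }\ \epsilon_j=\min\{2^{-m_0},B^j/R_j\}.
\end{equation}
We fix a large $m_0$ in Step 3. Let $2\ell_j$ be the supremum of the lengths of the intervals which meet $I_0$ and on which $|u|\le e^{-B^j}$. By our supposition $\ell_j$ decreases to $0$, so for large $j$ there is a longest such interval and it lies in $I_1$. Apply Step 1 to the two subintervals at its ends with half-length $\ell=\min\{\ell_j,\gamma\epsilon_j/(2L_0)\}$, taking $N=B^j$ and $R=R_j$. We obtain a $j_0\ge1$ with $B^{j_0}\ge2$ such that
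\begin{equation}\label{recursion}
\ell_{j-1}\ge\ell_j+c\min\{\ell_j,\epsilon_j\},\qquad j>j_0 .
\end{equation}
In particular, the sum of those $\epsilon_j$ for which $\epsilon_j\le\ell_j$ is finite.

\smallskip\noindent{\em Step 3.}
Let $m\ge m_0$ and $\ell=4^{-m}$. Some interval of length $2\ell$ centred in $I_0$ has $\mu$-measure at least $c\ell$. For the normalized restriction of $\mu$ to it,
\[
\int\log^+\frac{8\ell}{|z-t|}\,d\mu'(t)\le\int_0^{8\ell}\min\Big\{1,\frac{Ct^\sigma}{\ell}\Big\}\frac{dt}t\le Cm=:L .
\]
Choose an integer $k$, independent of $m$, with $B^{km}\ge L/\gamma$. Suppose that $2^{-m-1}<\epsilon_j\le2^{-m}$ and $j-km\ge j_0$. Then $\gamma B^j/L\ge B^{j-km}\ge2$. Also $R_j\ell\le2^{1-m}B^j\le\gamma B^j/(2L)$, provided $m_0$ is large. Step 1, with $F=\supp\mu'$ and $N=B^j$, gives
\begin{equation}\label{start}
\ell_{j-km}\ge4^{-m}.
\end{equation}
Now let $j_1>\dots>j_J>j_0$ be indices with $2^{-m-1}<\epsilon_j\le2^{-m}$ and $\ell_j<\epsilon_j$. If $J>km$, then $\ell_{j_{km+1}}\ge4^{-m}$ by \eqref{start}, while $\ell_{j_{i+1}}\ge(1+c)\ell_{j_i}$ by \eqref{recursion}. As $\ell_{j_J}<2^{-m}$, it follows that $J\le Cm$. Therefore the sum of those $\epsilon_j$, $j>j_0$, for which $\epsilon_j>\ell_j$ is at most $C\sum_m m2^{-m}$. Together with Step 2 this contradicts \eqref{diverge}.
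\end{proof}

Finally, we shall use the entire cut-off functions
\[
\chi_{R,d}(z)=\sqrt{R/\pi}\int_{-d}^de^{-R(z-t)^2}dt .
\]
For real $x$ and $y$ they satisfy $0\le\chi_{R,d}(x)\le1$ and
\begin{equation}\label{cutoff}
|\chi_{R,d}(x+iy)|\le e^{Ry^2}\chi_{R,d}(x),\qquad|\chi_{R,d}(x)-\mathbf 1_{[-d,d]}(x)|\le e^{-R(|x|-d)^2}.
\end{equation}

\section{Riemannian symmetric spaces of noncompact type}

We refer to \cite[Chapter III]{He} for the Fourier transform and to \cite{Eb} for the geometry. Let $G$ be a connected noncompact semisimple Lie group with finite centre, let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be a Cartan decomposition, and let $G=KAN$ be an Iwasawa decomposition. Write $o=eK$. The Killing form gives the inner product on $\mathfrak p=T_oX$, the distance $\mathsf d$ on $X$, and the identification $\la\mapsto H_\la$ of $\fa^*$ with $\fa$. As usual, $\fa_+^*$ is the positive chamber, $\rho$ is the half sum of the positive roots counted with multiplicity, and $M$ is the centralizer of $\fa$ in $K$. The vector $v(x,\xi)$ is continuous in $(x,\xi)$, and $v(x,\cdot)$ is a homeomorphism of $\partial X$ onto the unit sphere of $T_xX$.

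For each $k\in K$ we have global analytic coordinates
\begin{equation}\label{coords}
z=(z',H)\in\mathfrak n\times\fa,\qquad x=k\exp(z')\exp(H)\cdot o,\qquad dx=c\,e^{-2\rho(H)}dz .
\end{equation}
Put $\mathcal A(x,kM)=H$. This function is real analytic on $X\times K/M$, and $|\mathcal A(x,b)|\le\mathsf d(o,x)$. For $(\la,b)\in\Lambda$ let
\[
e_{\la,b}(x)=e^{(i\la+\rho)(\mathcal A(x,b))},\qquad\beta_{\la,b}(x)=\la(\mathcal A(x,b))/|\la| .
\]
The submanifolds $H=\text{const}$ are orthogonal to the flats $z'=\text{const}$, and the geodesics $t\mapsto(z',H+tH_\la)$ all end at $\xi(\la,kM)$. Hence
\begin{equation}\label{gradient}
\nabla\beta_{\la,b}(x)=v(x,\xi(\la,b)).
\end{equation}

Fix analytic coordinates centred at a point of $X$, and a number $\eta>0$. Since $K/M$ is compact, the functions $\mathcal A(\cdot,b)$ extend holomorphically to one complex neighbourhood of $0$, with uniform bounds. So the following holds for $U=(-r,r)^n$ when $r$ is small. First,
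\begin{equation}\label{growth}
|e_{\la,b}(x+iy)|\le Ce^{C|\la||y|},\qquad x\in\overline U,\ |y|\le nr .
\end{equation}
Second, if $\pm\partial_k\beta_{\la,b}(0)\ge\eta$, then $\pm\Re\,\partial_k\beta_{\la,b}\ge\eta/2$ at all these points $x+iy$. In that case, with ${\bf e}_k$ the $k$-th coordinate vector,
\begin{equation}\label{onesided}
|e_{\la,b}(x\pm iy{\bf e}_k)|\le Ce^{-\eta|\la|y/2},\qquad x\in\overline U,\ 0\le y\le r .
\end{equation}

The Fourier transform is defined by
\[
\wt f(\la,b)=\int_Xf(x)\,\overline{e_{\la,b}(x)}\,dx .
\]
With the usual normalizations it extends to an isometry of $L^2(X)$ onto $L^2(\Lambda,\nu)$. If $\varphi\in C_c^\infty(X)$, then $\wt\varphi$ is rapidly decreasing in $\la$, uniformly in $b$, and $\varphi=\int_\Lambda\wt\varphi\,e_{\la,b}\,d\nu$. Moreover
\[
\nu(\{|\la|\le R\})\le C(1+R)^n,\qquad\int_{K/M}|e_{\la,b}(x)|\,db\le1 .
\]
It follows, by Fubini's theorem for $L^1$ and Plancherel's theorem for $L^2$, that every $f\in L^1(X)+L^2(X)$ satisfies
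\begin{equation}\label{tempered}
\int_\Lambda|\wt f|\,(1+|\la|)^{-n-1}d\nu<\infty,\qquad\int_Xf\overline\varphi\,dx=\int_\Lambda\wt f\;\overline{\wt\varphi}\,d\nu .
\end{equation}
For a measurable set $S\subset\Lambda$ we can therefore define a distribution $f_S$ by restricting the last integral to $S$. Then $f_\Lambda=f$. If $\wt f\in L^1(S,\nu)$, then $f_S$ is the continuous function $\int_S\wt f\,e_{\la,b}\,d\nu$. For bounded open $U\subset X$,
\begin{equation}\label{Lp}
\|f_S\|_{L^1(U)}\le C_U\|\wt f\|_{L^p(S,\nu)},\qquad1\le p\le2 .
\end{equation}
This is clear for $p=1$ and follows from Plancherel's theorem for $p=2$. For the other values, split $\wt f$ at the height $\|\wt f\|_{L^p(S,\nu)}$.

We need two more standard facts. If $\varphi\in C_c^\infty(K\backslash G/K)$, then $\wt\varphi$ does not depend on $b$, and $(f*\varphi)^\sim=\wt f\,\wt\varphi$. If $g\in G$, then the transform of $f(g\,\cdot)$ at $(\la,b)$ is $\wt f(\la,gb)$ times a factor whose modulus is bounded above and below. Since $\xi(\la,gb)=g\,\xi(\la,b)$, the assertions of Theorem \ref{main} are invariant under $G$.

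\section{The uniqueness theorems}

In this section we prove the ``if'' parts of Theorem \ref{main}. By \eqref{onesided}, a superposition of waves $e_{\la,b}$ whose directions make acute angles with a coordinate axis is a boundary value of a holomorphic function of that coordinate. Such a term does no harm in Lemma \ref{beurling}, even if it has no decay. In part (a) the waves without decay may also point sideways, and we remove them by integrating over hypersurfaces. This is Holmgren's device. For analytic and Denjoy--Carleman wave front sets, see \cite[Theorem 8.5.6]{Ho1}, \cite{Ho2} and \cite{Bo}.

\begin{proof}[Proof of the ``if'' part of Theorem \ref{main}(a)]
Let $f$ satisfy \eqref{decay} and vanish near $x_0$.

\smallskip\noindent{\em Step 1.}
Let $\varphi\in C_c^\infty(K\backslash G/K)$ have small support. Then $f*\varphi$ vanishes near $x_0$. Its transform is in $L^1(\Lambda,\nu)$ by \eqref{tempered}, and satisfies \eqref{decay} with $p=1$ by H\"older's inequality. As $\varphi$ can run through an approximate identity, we may assume that $p=1$, $\wt f\in L^1(\Lambda,\nu)$ and $f$ is continuous.

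\smallskip\noindent{\em Step 2.}
Suppose that $f\ne0$, and let $y_0$ be a point of $\supp f$ nearest to $x_0$. The geodesic through $x_0$ and $y_0$ has an endpoint $\xi_0\in\Gamma$. The function $\mathsf d(x_0,\cdot)$ is analytic near $y_0$, and its gradient at $y_0$ is $\pm v(y_0,\xi_0)$. So we can choose analytic coordinates $(x',s)\in\R^{n-1}\times\R$ centred at $y_0$ with
\[
s=\varsigma\big(\mathsf d(x_0,\cdot)-\mathsf d(x_0,y_0)+|x'|^2\big),
\]
where the sign $\varsigma=\pm1$ is such that $\nabla s(y_0)=-v(y_0,\xi_0)$. Near $y_0$ we have
\begin{equation}\label{support}
\supp f\subset\{\varsigma s\ge|x'|^2\}.
\end{equation}
For $\xi$ in the compact set $\partial X\setminus\Omega$, the vector $v(y_0,\xi)$ is not a negative multiple of $\nabla s(y_0)$. By \eqref{gradient} and compactness, there is $\eta>0$ such that $\Lambda\setminus\Lambda_\Omega$ splits into disjoint measurable sets $S_0$ and $S_k^\pm$, $1\le k<n$, with
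\[
\partial_s\beta_{\la,b}(0)\ge\eta\ \text{ on }S_0,\qquad\pm\partial_k\beta_{\la,b}(0)\ge\eta\ \text{ on }S_k^\pm .
\]
Take $r<1$ so small that \eqref{growth}, \eqref{onesided} and \eqref{support} hold on $\overline U$.

\smallskip\noindent{\em Step 3.}
Let $U'=(-r,r)^{n-1}$ and $I=(-r^2/16,r^2/16)$, and let $Q$ be the corresponding rectangle. Fix a polynomial $P$ and put
\[
u(s)=\int_{U'}P(x')f(x',s)\,dx',\qquad s\in I .
\]
By \eqref{support}, $u$ vanishes on one half of $I$, and the integrand is supported in $|x'|\le r/4$. Let $\chi_R(x')=\prod_k\chi_{R,r/2}(x_k)$. By \eqref{cutoff}, inserting the factor $\chi_R$ changes $u$ by $O(e^{-cR})$. Define
\[
G_R(z)=\int_{U'}\chi_R(x')P(x')\,f_{S_0\cup\{|\la|\le R\}}(x',z)\,dx' .
\]
By \eqref{growth} and \eqref{onesided}, $G_R$ is holomorphic in $Q$, continuous on $\overline Q$, and bounded by $Ce^{CR}$.

We estimate the contribution of the omitted waves, all of which have $|\la|>R$. Those in $\Lambda_\Omega$ contribute $O(e^{-\psi(R)})$ by \eqref{decay}. For $(\la,b)\in S_k^\pm$ consider $\int_{-r}^r\chi_RP\,e_{\la,b}\,dx_k$. Move the path to the other three sides of the rectangle with base $[-r,r]$ and height $\pm y_1$, where $y_1=\min\{r,\eta/4\}$. At the point $x_k\pm iy$ the integrand is at most
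\[
C\chi_{R,r/2}(x_k)\,e^{Ry^2-\eta Ry/2}\le C\chi_{R,r/2}(x_k)\,e^{-\eta Ry/4}.
\]
This is $O(e^{-cR})$ on the horizontal side. It is also $O(e^{-cR})$ on the vertical sides, because $\chi_{R,r/2}(\pm r)\le e^{-Rr^2/4}$. Since $\wt f\in L^1(\Lambda,\nu)$, we conclude that
\[
|u-G_R|\le Ce^{-\min\{\psi(R),cR\}}\quad\text{on }I .
\]
Lemma \ref{beurling} gives $u=0$ on $I$. As $P$ is arbitrary, $f$ vanishes on $U'\times I$. This contradicts $y_0\in\supp f$.
\end{proof}

\begin{proof}[Proof of the ``if'' part of Theorem \ref{main}(b)]
Let $f$ satisfy \eqref{decay} with $1\le p\le2$, and put $S=\Lambda\setminus\Lambda_\Omega$. Suppose that $\Gamma$ contains a closed hemisphere seen from $x$. Then some $v\in T_xX$ satisfies $\langle v(x,\xi),v\rangle\ge2\eta>0$ on the compact set $\partial X\setminus\Omega$. Choose analytic coordinates centred at $x$ in which all the coordinate vectors at $x$ are close to $v$. By \eqref{gradient}, we then have $\partial_k\beta_{\la,b}(0)\ge\eta$ for all $k$ and all $(\la,b)\in S$. Let $U=I^n$, $I=(-r,r)$, be a cube as in Section 3.

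We claim that $f=0$ a.e. on $U$ if $f$ vanishes on a subset of $U$ of positive measure. This will finish the proof. Indeed, countably many such cubes cover almost all of $E$. Each geodesic through the centre of a cube has an endpoint in the hemisphere, so part (a) applies at that centre.

Write $f=f_S+g_j+h_j$, where $g_j$ and $h_j$ correspond to the parts of $\Lambda_\Omega$ on which $\psi(|\la|)<j$ and $\psi(|\la|)\ge j$, respectively. By \eqref{Lp}, $\|h_j\|_{L^1(U)}\le Ce^{-j}$. If $\psi(R)\ge j$, then $g_j$ involves only $|\la|\le R$, so its holomorphic extension is $O(e^{CR})$ by \eqref{growth} and \eqref{tempered}. In particular $f_S\in L^1(U)$.

Single out one coordinate $t$, and denote the others by $x'$. By \eqref{onesided} and \eqref{tempered},
\[
F_{x'}(z)=\int_S\wt f(\la,b)\,e_{\la,b}(z,x')\,d\nu
\]
is holomorphic in $Q$. Let $\varphi\in C_c^\infty(I)$. Since $|\partial_t\beta_{\la,b}|\ge\eta/2$, repeated integration by parts gives
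\[
\int_Ie_{\la,b}(t+iy,x')\varphi(t)\,dt=O\big((1+|\la|)^{-n-1}\big),
\]
uniformly for $(\la,b)\in S$, $x'\in I^{n-1}$ and $0\le y<r$. Hence $F_{x'}(\cdot+iy)$ converges, as $y\downarrow0$, to the distribution
\[
T_{x'}(\varphi)=\int_S\wt f(\la,b)\int_Ie_{\la,b}(t,x')\varphi(t)\,dt\,d\nu .
\]
Integrate this against test functions of $x'$, and let $\varphi$ run through a countable dense family. We find that $T_{x'}=f_S(\cdot,x')$ for almost every $x'$. By Fubini's theorem, also $\sum_je^{j/2}\|h_j(\cdot,x')\|_{L^1(I)}<\infty$ for almost every $x'$.

Thus Lemma \ref{L1} applies on almost every segment parallel to a coordinate axis. On such a segment the zero set of $f$ is either null or of full measure. So the indicator function of the zero set is, up to null sets, independent of each coordinate. It is therefore constant a.e. on $U$, which proves the claim.
\end{proof}

\begin{proof}[Proof of the ``if'' part of Theorem \ref{main}(c)]
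Let $f\in\cL_1(\partial X)$ be continuous, and suppose that its zero set has dimension greater than $n-1$. Then so does the part of the zero set in some small coordinate cube $U$. The functions $G_R=f_{\{|\la|\le R\}}$ satisfy $|f-G_R|\le Ce^{-\psi(R)}$ on $U$, and $|G_R(x+iy)|\le Ce^{CR|y|}$ by \eqref{growth}. So Lemma \ref{dimension} applies on every chord of $U$.

We use the slicing theorem \cite[Theorem 10.10]{Ma}, which has the following consequence. If a Borel set in $\R^n$ has dimension greater than $n-1$, then for almost every direction, the lines in that direction which meet it in a set of positive dimension form a family of positive $(n-1)$-dimensional measure. By Lemma \ref{dimension}, $f$ vanishes on all the corresponding chords. Its zero set thus has positive measure, and $f=0$ by part (b).
\end{proof}

\section{Sharpness of the conditions}

We now prove the remaining parts of Theorem \ref{main}. By invariance under $G$, it is enough to work near $o$. All the examples are built from a few explicit functions. Give $\mathfrak g$ the inner product determined by the Killing form and the Cartan involution, and put $d_0=\dim\mathfrak g$. For $Y\in\mathfrak p$ define
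\begin{gather*}
\Xi(gK)=\Ad(g)\Ad(g)^*,\qquad T=\tr\Xi,\\
q=1-\frac{d_0}T,\qquad s_Y=\frac{d_0}{2T}\tr(\ad Y\circ\Xi),\qquad\omega=T^{-l}.
\end{gather*}
For $Y'\in\mathfrak p$ we have $\Xi(\exp Y'\cdot o)=e^{2\ad Y'}$ and $T(\exp Y'\cdot o)=\tr\cosh(2\ad Y')$. The following facts are immediate.
\begin{itemize}
\item We have $0\le q<1$ and $dq(o)=0$. The sets $\{q\le\delta\}$, $0<\delta<1$, are compact and form a neighbourhood base at $o$.
\item The function $s_Y$ is linear in $Y$, with $s_Y(o)=0$, $\nabla s_Y(o)=Y$ and $|s_Y|\le d_0|Y|/2$.
\item The function $T$ grows exponentially. We fix the integer $l$ so large that $\omega\,e^{|\rho|\mathsf d(o,\cdot)}$ is integrable.
\end{itemize}
Call $Y$ \emph{short} if $0<|Y|\le1/d_0$, and let $\xi_Y$ be the endpoint of the ray $\exp(tY)\cdot o$. By a \emph{polynomial} we mean a polynomial in the functions $s_{Y'}$, $Y'\in\mathfrak p$.

In the coordinates \eqref{coords} the matrix $\Xi$ is an entire function of $z$. For small $H'\in\fa$ and $g=k\exp(z')\exp(H)$,
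\[
\Xi(z',H+iH')=\Ad(g)\,e^{2i\ad H'}\Ad(g)^* .
\]
This differs from $\Xi(z)$ by at most $C|H'|\,T(z)$ in trace norm. Hence, uniformly in $k$ and $z$,
\begin{equation}\label{tube}
\begin{gathered}
\text{the shift }H\mapsto H+iH'\text{ changes }q\text{ and }s_Y\text{ by }O(|H'|),\\
\text{and multiplies }\omega\text{ by }1+O(|H'|).
\end{gathered}
\end{equation}

For $\delta,\kappa\in(0,1/4)$ let $\cW=\cW_1\cup\cW_2$. Here $\cW_1$ and $\cW_2$ are the parts of the region
\[
\{\sigma\in\C^2:|\sigma_1|<3/2,\ |\sigma_2|<1,\ |\Im\sigma_1|<\kappa,\ |\Im\sigma_2|<\kappa\}
\]
on which $\Im\sigma_2>2|\Im\sigma_1|$ and $\Re\sigma_1>2\delta$, respectively. If $Y$ is short, then $(q,s_Y)$ maps $X$ into $\overline{\cW_1}$.

\begin{lem}\label{contour}
Let $Y$ be short, let $a$ be a polynomial, and put $f=\omega\,a\,Z(q,s_Y)$.
\begin{enumerate}
\item[1)] If $Z$ is entire, then $|\wt f(\la,b)|\le C_{a,Z}\,e^{-c|\la|}$ on $\Lambda$, with $c$ depending only on $X$.
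\item[2)] Suppose that $\xi_Y\notin\Gamma$. There is an open set $\Omega\supset\Gamma$ such that, for all small $\delta$ and all $\kappa$, there are $c>0$ and a compact set $\cW'\subset\cW$, independent of $a$ and $Z$, with
\[
|\wt f(\la,b)|\le C_a\,e^{-c|\la|}\sup_{\cW'}|Z|,\qquad(\la,b)\in\Lambda_\Omega,
\]
whenever $Z$ is holomorphic in $\cW$ and continuous on $\overline\cW$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $b=kM$. In the coordinates \eqref{coords},
\begin{equation}\label{euclid}
\wt f(\la,b)=c\int_{\mathfrak n\times\fa}f(z)\,e^{-(i\la+\rho)(H)}\,dz,
\end{equation}
and $\beta=\beta_{\la,b}$ is the linear function $\la(H)/|\la|$. The constant vector field $V_1=(0,-H_\la/|\la|)$ has $d\beta(V_1)=-1$. We deform the contour to $z_t=z+itV(z)$, $0<t\le\epsilon$. For 1) we take $V=V_1$.

For 2), choose $\Omega$ so that its closure does not contain $\xi_Y$. Put $V_0=Y/|Y|-v(o,\xi(\la,b))$. By \eqref{gradient} there is $c_0\in(0,1)$, independent of $(\la,b)\in\Lambda_\Omega$, such that at $o$
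\[
ds_Y(V_0)\ge c_0,\qquad d\beta(V_0)\le-c_0,\qquad dq(V_0)=0 .
\]
Extend $V_0$ as a constant field in the coordinates $z$. If $\delta$ is small, then $ds_Y(V_0)\ge c_0/2$ and $|dq(V_0)|\le c_0/8$ on $\{q\le3\delta\}$. Let $0\le\theta\le1$ be a smooth function of $q$, equal to $1$ for $q\le3\delta$ and to $0$ for $q\ge4\delta$, and put $V=\theta V_0+(1-\theta)V_1$. Then $d\beta(V)\le-c_0$ everywhere.

Use Taylor's formula on the compact set $\{q\le4\delta\}$, and \eqref{tube} outside it. For small $\epsilon$ we find that $q(z_t)$ and $s_Y(z_t)$ are within $Ct$ of $q(z)$ and $s_Y(z)$, that $|\omega(z_t)|\le2\omega(z)$ and $|a(z_t)|\le C_a$, and that
\begin{align*}
\Im s_Y(z_t)-2|\Im q(z_t)|&\ge c_0t/8&&\text{if }q(z)\le3\delta,\\
\Re q(z_t)&\ge5\delta/2&&\text{if }q(z)\ge3\delta .
\end{align*}
All these estimates are uniform in $(\la,k)$. Hence $(q,s_Y)(z_t)$ lies in $\cW$, and for $t=\epsilon$ it lies in a fixed compact set $\cW'\subset\cW$.

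In both cases the integrand of \eqref{euclid} is holomorphic near the points $z_t$, and it is bounded there by a multiple of the integrable function $\omega(z)e^{-\rho(H)}$. Apply Stokes' theorem over $|z|\le L$. The lateral boundary terms tend to $0$ along a suitable sequence $L\to\infty$, so the integral over the contour $z_t$ does not depend on $t$. By dominated convergence it tends to \eqref{euclid} as $t\downarrow0$. On the contour $z_\epsilon$ the Jacobian is bounded and $|e^{-i\la(H)}|=e^{\epsilon|\la|d\beta(V)}\le e^{-c|\la|}$. This gives both estimates.
\end{proof}

For finitely many vectors $Y$ we can choose $\Omega$, $\delta$, $\kappa$, $c$ and $\cW'$ in common. The examples for open sets come from the following algebraic function.

\begin{lem}\label{cubic}
Let $\kappa$ be small, depending on $\delta$. For $\sigma\in\cW$ let $\zeta(\sigma)$ be the root of
\[
t^3+(\sigma_1-\delta)t+\sigma_2=0
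\]
with the largest imaginary part. Then $\zeta$ is well defined and holomorphic in $\cW$, has positive imaginary part there, and extends continuously to $\overline\cW$. Moreover $\zeta(\overline{\sigma_1},-\overline{\sigma_2})=-\overline{\zeta(\sigma_1,\sigma_2)}$.
\end{lem}

\begin{proof}
All the roots satisfy $|t|<2$. A real root would satisfy $t\,\Im\sigma_1+\Im\sigma_2=0$, which is impossible in $\cW_1$. As $\cW_1$ is convex, the number of roots in the upper half-plane is constant on it. Taking $\sigma=(\delta,iy)$ we see that this number is one. So $\zeta$ is a simple root and is holomorphic in $\cW_1$. By convexity again, its cluster set at a boundary point of $\cW_1$ is connected. This set consists of roots, so it is a single point, and $\zeta$ extends continuously to $\overline{\cW_1}$.

If $\sigma$ is real and $\sigma_1\ge2\delta$, the cubic is strictly increasing on $\R$, with one simple real root and two nonreal roots. By compactness, for small $\kappa$ the root with the largest imaginary part is unique, simple and in the upper half-plane throughout $\overline{\cW_2}$. The last assertion holds because $t\mapsto-\bar t$ carries the roots at $\sigma$ to the roots at $(\overline{\sigma_1},-\overline{\sigma_2})$.
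\end{proof}

\begin{proof}[Proof of the ``only if'' part of Theorem \ref{main}(a)]
Suppose that some geodesic through $o$ has no endpoint in $\Gamma$. Then $\xi_Y,\xi_{-Y}\notin\Gamma$ for some short $Y$. By Lemma \ref{contour}, the function
\[
f=\omega\,\big(\zeta(q,s_Y)+\zeta(q,s_{-Y})\big)=2i\,\omega\,\Im\zeta(q,s_Y)
\]
satisfies $|\wt f|\le Ce^{-c|\la|}$ on $\Lambda_\Omega$ for an open set $\Omega\supset\Gamma$. So it belongs to every $\cL_p(\Gamma)$. It is nonzero where $q>2\delta$. At $o$ the cubic has the simple real roots $0$ and $\pm\sqrt\delta$. All its roots are therefore real near $o$, and $f$ vanishes there.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}(c)]
By Lemma \ref{contour}, the function $\omega s_Y$ belongs to $\cL_1(\partial X)$, and it vanishes on a hypersurface. So the value $n-1$ is attained.

Now suppose that $\xi_Y\notin\Gamma$ for some short $Y$. Near $o$ the function $\zeta(q,s_Y)$ is real valued and analytic. Its differential at $o$ is a nonzero multiple of $ds_Y$, so it maps a neighbourhood of $o$ submersively onto an interval. Choose in this interval a compact set $E_1$ of measure zero and Hausdorff dimension one. By a theorem of Fatou \cite[Chapter 6]{Hof}, $E_1$ is the exact zero set of some function $\Theta$ which is continuous on the closed upper half-plane and holomorphic inside. Then $f=\omega\,\Theta(\zeta(q,s_Y))$ is nonzero and vanishes on a set of dimension $n$. It has the required decay by Lemma \ref{contour}.
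\end{proof}

The last two examples are obtained by successive corrections. The scheme, which decreases an $L^\gamma$ integral with $\gamma<1$ and stops on an exceptional set, is modelled on those of Aleksandrov \cite{Al} and of Bourgain and Wolff \cite{BW}.

Let $Y_1,\dots,Y_m$, $m\ge2$, be short vectors such that
\begin{equation}\label{relation}
Y_1+\dots+Y_m=0,\qquad Y_1,\dots,Y_{m-1}\text{ are linearly independent}.
\end{equation}
On the torus $\mathbb T=\{\theta\in(\R/2\pi\mathbb Z)^m:\sum_j\theta_j=0\}$, with normalized Haar measure, put $\Pi(\theta)=\alpha\sum_je^{i\theta_j}$. The mean of $\Pi^k$ is $0$ for $0<k<m$, and is $m!\,\alpha^m$ for $k=m$. Hence
\[
\int_{\mathbb T}\log|1+\Pi|=(-1)^{m-1}(m-1)!\,\Re(\alpha^m)+O(|\alpha|^{m+1}).
\]
Fix $\alpha\in\C$ with $|\alpha|\le1/(2m)$ for which this is negative. Then we can fix $\gamma,t\in(0,1)$ such that
\begin{equation}\label{gain}
\int_{\mathbb T}|1+\Pi|^\gamma<t^{2\gamma}.
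\end{equation}
For $\tau>0$ put $\Pi_\tau=\Pi(\tau s_{Y_1},\dots,\tau s_{Y_m})$. Let $\delta$ be so small that the functions $s_{Y'}$, for $Y'$ in a basis of $\mathfrak p$, are coordinates near $\{q\le2\delta\}$, and put $U=\{q<\delta/2\}$. We write $|E|$ for the Riemannian measure of $E$.

\begin{lem}\label{correction}
Let $E_0\subset U$ be compact with $|E_0|>0$. There is a uniformly convergent series
\[
u=1+\sum_{k\ge0}w_k,\qquad w_k=a_k\,\chi_{\tau_k,\delta}(q)\,\Pi_{\tau_k},
\]
with polynomials $a_k$, such that $|u|\ge1/2$ outside $U$ and $u=0$ on a subset of $E_0$ of positive measure. Once $w_0,\dots,w_{k-1}$ and $a_k$ have been chosen, $\tau_k$ can be any sufficiently large number.
\end{lem}

\begin{proof}
Choose $L\ge1$ with $L^{-\gamma}\sum_{k\ge1}t^{k\gamma}\le1/2$, and let $u_k=1+w_0+\dots+w_{k-1}$. We construct the $w_k$ and decreasing compact sets $E_k$ such that
\begin{equation}\label{induction}
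|u_k|\le Lt^k\ \text{ on }E_k,\qquad\int_{E_k}|u_k|^\gamma\le t^{2k\gamma}|E_0| .
\end{equation}
This holds for $k=0$. Assume it for some $k$, and let $0<\eta\le2^{-k-2}$. Take $a\in C_c(U)$ with $a=u_k$ on $E_k$ and $|a|\le Lt^k$. Then take a polynomial $a_k$ with $|a_k-a|\le\eta$ on $\{q\le2\delta\}$. The function $a_k$ is bounded on $X$, so \eqref{cutoff} gives $|a_k\chi_{\tau,\delta}(q)-a|\le2\eta$ on $X$ for large $\tau$. Since $|\Pi|\le1/2$, for large $\tau=\tau_k$ we get
\begin{equation}\label{close}
|w_k-a\,\Pi_\tau|\le\eta\quad\text{on }X,
\end{equation}
and consequently
\[
\int_{E_k}|u_{k+1}|^\gamma\le\int_{E_k}|u_k|^\gamma\,|1+\Pi_\tau|^\gamma+\eta^\gamma|E_0| .
\]
By \eqref{relation}, the functions $s_{Y_1},\dots,s_{Y_{m-1}}$ are part of a coordinate system on $U$. So by the Riemann--Lebesgue lemma, the integral on the right tends to $\int_{E_k}|u_k|^\gamma\cdot\int_{\mathbb T}|1+\Pi|^\gamma$ as $\tau\to\infty$. In view of \eqref{gain}, if $\eta$ is small enough, the left side is at most $t^{2(k+1)\gamma}|E_0|$ for all large $\tau$.

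Put $E_{k+1}=\{x\in E_k:|u_{k+1}(x)|\le Lt^{k+1}\}$. Then \eqref{induction} holds for $k+1$, and Chebyshev's inequality gives
\[
|E_k\setminus E_{k+1}|\le L^{-\gamma}t^{(k+1)\gamma}|E_0| .
\]
Thus $|\bigcap_kE_k|\ge|E_0|/2$. By \eqref{close}, $|w_k|\le Lt^k+2^{-k-2}$ on $X$ and $|w_k|\le2^{-k-2}$ outside $U$. So the series converges uniformly, $|u|\ge1/2$ outside $U$, and $u=0$ on $\bigcap_kE_k$.
\end{proof}

\begin{proof}[Proof of the ``only if'' part of Theorem \ref{main}(b)]
The points from which $\Gamma$ contains a closed hemisphere form a closed set. Suppose that the part of $E$ outside this set has positive measure. We may then assume that $o$ is outside this set and that every neighbourhood of $o$ meets $E$ in positive measure.

The set $\{v(o,\xi):\xi\notin\Gamma\}$ is open in the unit sphere and meets every closed hemisphere, hence also every open one. So its convex hull contains $0$. A convex combination representing $0$ with the least number of terms gives, after scaling, short vectors satisfying \eqref{relation} with $\xi_{Y_j}\notin\Gamma$.

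Choose $\Omega$ and $\delta$ as in Lemma \ref{contour} for these vectors, with $\delta$ also small enough for Lemma \ref{correction}, and take $\kappa+\kappa^2<\delta^2$. By \eqref{cutoff}, the function $Z_\tau(\sigma)=\chi_{\tau,\delta}(\sigma_1)e^{i\tau\sigma_2}$ satisfies
\[
|Z_\tau|\le e^{-\tau\Im\sigma_2/2}\ \text{ on }\cW_1,\qquad|Z_\tau|\le e^{\tau(\kappa^2+\kappa-\delta^2)}\ \text{ on }\cW_2 .
\]
Hence $Z_\tau\to0$ uniformly on $\cW'$ as $\tau\to\infty$. Apply Lemma \ref{correction} to a compact set $E_0\subset E\cap U$ of positive measure. We have $w_k=\alpha\,a_k\sum_jZ_{\tau_k}(q,s_{Y_j})$. So by Lemma \ref{contour} we can take each $\tau_k$ so large that
\[
|\wt{\omega w_k}(\la,b)|\le2^{-k}e^{-c|\la|}\quad\text{on }\Lambda_\Omega .
\]
Also $|\wt\omega|\le Ce^{-c|\la|}$ by the first part of that lemma. Thus $f=\omega u$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(d)]
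We may assume that every neighbourhood of $o$ meets the given set in positive measure. We use Lemma \ref{correction} with $m=2$ and $Y_2=-Y_1$.

\smallskip\noindent{\em Step 1.}
We claim that, for fixed $a_k$, the norm $\|\wt{\omega w_k}\|_{L^p(\nu)}$ tends to $0$ as $\tau_k\to\infty$. The $L^2$ norm stays bounded by Plancherel's theorem, so it is enough to treat $p=\infty$. The functions $\omega a_k\chi_{\tau,\delta}(q)$ converge in the space $L^1(X,e^{|\rho|\mathsf d(o,x)}dx)$. It therefore suffices to show that for $g$ in this space, and any sequences $\tau_j\to\infty$ and $(\la_j,b_j)\in\Lambda$,
\begin{equation}\label{RL}
\int_Xg\,e^{i\tau_js_Y}\,\overline{e_{\la_j,b_j}}\,dx\longrightarrow0,\qquad Y=\pm Y_1 .
\end{equation}
After passing to a subsequence, the phases $(\tau_js_Y-|\la_j|\beta_{\la_j,b_j})/(\tau_j+|\la_j|)$ converge locally, with all derivatives, to
\[
\Psi=\theta s_Y-(1-\theta)\la(\mathcal A(\cdot,b)),\qquad0\le\theta\le1,\quad|\la|=1 .
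\]
The function $s_Y$ is bounded and nonconstant, while $\la(\mathcal A(\cdot,b))$ is unbounded. So the analytic function $\Psi$ is not constant, and its critical set is closed and null. By density we may assume that $g$ is smooth, with compact support disjoint from this set. One integration by parts then proves \eqref{RL}.

\smallskip\noindent{\em Step 2.}
Suppose that $u_k$ has been constructed. By the first part of Lemma \ref{contour}, $|\wt{\omega u_k}|\le C_ke^{-c|\la|}$ with $c$ independent of $k$. Choose $R_k\ge1$, with $R_k\ge2R_{k-1}$ if $k\ge1$, such that the first inequality below holds. Then use Step 1 to choose $\tau_k$ such that the second one holds:
\[
\|\wt{\omega u_k}\|_{L^p(\{|\la|\ge R_k\},\nu)}\le e^{-cR_k/2},\qquad\|\wt{\omega w_k}\|_{L^p(\nu)}\le2^{-k}e^{-cR_k/2}.
\]
The function $f=\omega u$ then satisfies $\|\wt f\|_{L^p(\{|\la|\ge R_k\},\nu)}\le3e^{-cR_k/2}$ for every $k$. Let $\psi=0$ on $[0,R_0)$ and $\psi=cR_k/4$ on $[R_k,R_{k+1})$. Each interval $[R_k,2R_k]$ contributes $c/8$ to the integral of $\psi(r)/r^2$, so $\psi$ is admissible. Since $\sum_ke^{-cR_k/4}<\infty$, we have $\wt f\,e^{\psi(|\la|)}\in L^p(\Lambda,\nu)$. This completes the proof of Theorem \ref{main}.
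\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Under \eqref{BRest}, $f$ is continuous by Fourier inversion and belongs to $\cL_1(\partial X)$. So (a) follows from Theorem \ref{main}(c). In (b), the bound $\nu(\{|\la|\le R\})\le C(1+R)^n$ shows that $\wt f\,e^{\epsilon\psi(|\la|)}\in L^2(\Lambda,\nu)$ for some $\epsilon>0$, and Theorem \ref{main}(b) applies. The last assertion is Theorem \ref{main}(d) with $p=\infty$.
\end{proof}

\begin{rem}\label{final}
\begin{enumerate}
\item The conditions in (a) and (b) of Theorem \ref{main} differ already on the hyperbolic disc. Let $\partial X\setminus\Gamma$ consist of three short open arcs centred at the cube roots of unity. Then no nonzero function in $\cL_1(\Gamma)$ vanishes on an open set close to the origin, but some nonzero function in this class vanishes on a set of positive measure arbitrarily close to it.

\item Suppose that $\Gamma$ consists of the directions $\xi(\la,b)$ with $b$ arbitrary and $\la\ne0$ in a closed cone $\Gamma_0\subset\overline{\fa_+^*}$. Let $w_0$ be the longest element of the Weyl group. The two ends of a geodesic have types $\la$ and $-w_0\la$. So uniqueness holds for open sets exactly when $\Gamma_0\cup(-w_0\Gamma_0)=\overline{\fa_+^*}$. On $SL(3,\R)/SO(3)$, for example, half of the chamber suffices. Every $K$-orbit in $\mathfrak p$ has mean zero, and its nonzero vectors therefore meet every closed half-space. So uniqueness for sets of positive measure requires the whole chamber.

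\item Decay for $b$ in a set of arbitrarily small measure can suffice. Let $B_1$ be a compact subset of the open Bruhat cell $Nw_0M\subset K/M$, a cell of full measure, and let $H\in\fa_+$. As $t\to\infty$, $\exp(-tH)b\to w_0M$ uniformly on $B_1$. Also $\langle H,w_0H_\la\rangle<0$ for all nonzero $\la\in\overline{\fa_+^*}$. So for large $t$, the compact set of directions $\xi(\la,b)$ with $b\in B_1$ misses a closed hemisphere seen from any point near $\exp(tH)\cdot o$. Decay for $b\notin B_1$ then gives uniqueness for all sets of positive measure in a ball around this point.

\item The proof of the ``if'' part of Theorem \ref{main}(a) uses \eqref{decay} only near the single direction $\xi_0$. So it remains valid if each point of $\Gamma$ has a neighbourhood with its own admissible $\psi$.

\item For Bernstein's quasi-analytic functions of one variable, sets of positive capacity are classically known to be sets of uniqueness; see \cite{Pl}. We do not know whether the zero set of a nonzero function in $\cL_1(\partial X)$ must be pluripolar in a complexification of $X$.
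\end{enumerate}
\end{rem}

\end{document}
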